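\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }

\begin{document}
\title{Superfluid fraction, stability and excitation spectrum of the soft-core boson crystal in 3D at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the FCC cluster crystal of three-dimensional soft-sphere bosons in mean-field theory, at large interaction strength $\Lambda$. We prove that the crystal is linearly stable at every wavevector and has exactly four gapless branches. Three are phonons, with velocities at least of order $\Lambda^{2/3}$. The fourth is the superfluid mode, whose asymptotic dispersion is obtained in closed form over the whole Brillouin zone. The superfluid fraction is $\exp[-(2^{1/4}D+o(1))\sqrt\Lambda]$ with $D=\frac32\arccos\frac13$, which rules out an asymptotic power law. The constant $D$ comes from tunnelling along circular arcs, which cost less action than the straight bonds.
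\end{abstract}
\maketitle

\section{\bf INTRODUCTION}

A quantum system is called a supersolid when it orders into a crystal and still lets part of its mass flow without friction \cite{gross,leggett}. The simplest continuum model with this behavior is a condensate whose atoms repel through a step potential of height $V_0$ and range $R_c$ \cite{pomeau}. Rydberg dressing produces interactions of a similar shape \cite{henkel}. For atoms of mass $M$ and density $\rho$ in three dimensions, mean-field theory depends only on $\Lambda=M\rho V_0R_c^5/\hbar^2$.

In Ref.~\cite{art} Ancilotto, Rossi and Toigo solved this model numerically and found an FCC crystal of clusters above $\Lambda\approx15.2$. Their spectrum has three phonon branches and a fourth, softer gapless branch. They described the decrease of the superfluid fraction as exponential near the transition, and as an approximate power law at larger $\Lambda$.

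An exponential decrease is seen in one and two dimensions \cite{sep1,sep2}. In Ref.~\cite{prestipino} a Gaussian variational method confirmed freezing into FCC, and indicated that HCP takes over under compression. Elastic theories now relate the sound velocities of a supersolid to its superfluid fraction and elastic constants \cite{hz,rakic,poli}. In these theories the constants, and hence stability, are inputs or are computed numerically.

Rigorous results are fewer. In Ref.~\cite{abj} Aftalion, Blanc and Jerrard showed that at strong coupling the clusters become Dirichlet ground states of cages arranged as a sphere packing. They also gave an exponentially small lower bound on the non-classical inertia. In Ref.~\cite{ln} Lewin and Nam proved that a phase transition occurs for a large class of potentials.

We know of no earlier proof that a three-dimensional crystal of this model is stable, and of no exact tunnelling exponent for it. A step potential admits no harmonic approximation, since neighboring clusters touch only through thin layers.

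We address four questions for the FCC crystal at large $\Lambda$: a) what is the shape of a cluster? b) how does the superfluid fraction vanish? c) is the crystal stable against perturbations of every wavelength? d) what is its low-energy spectrum?

\section{\bf METHODS AND CALCULATIONS}

We set $\hbar=M=R_c=1$ and $V(x)=\Theta(R_c-|x|)$. The FCC lattice has sites $l$ and nearest-neighbor distance $d$. Its twelve unit bond vectors are denoted by $b$. Integrals are over the Wigner--Seitz cell of the origin unless stated otherwise.

Let $\psi\ge0$ be periodic and invariant under the cubic point group, with $n=\psi^2$ and $\int n=1$. The energy per atom is
\begin{equation}
\frac12\int|\nabla\psi|^2+\frac12\int nU,\qquad U=g\,V*n,\qquad g=\frac{\Lambda d^3}{\sqrt2},
\end{equation}
where the convolution is over all space. By \emph{the FCC crystal} we mean any minimizer over such $\psi$ and over $d\in[1,1.4]$. The restriction on $d$ serves to keep one cluster per cell; the optimum is interior at large $\Lambda$. The minimizer is smooth and positive, and solves
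\begin{equation}
h\psi=0,\qquad h=-\tfrac12\Delta+W,\qquad W=U-\mu .
\end{equation}

The second variation of the energy is given by $h$ for imaginary perturbations, and for real ones by
\begin{equation}
Lf=hf+2g\,\psi\,V*(\psi f).
\end{equation}
We write $h(k)$ and $L(k)$ for these operators on Bloch functions of wavevector $k$. The Bogoliubov equations reduce to $hLf=\omega^2f$ \cite{art}. For $k\ne0$ the values $\omega_1^2\le\omega_2^2\le\dots$ are therefore the min-max values of
\begin{equation}
\langle f,L(k)f\rangle\big/\langle f,h(k)^{-1}f\rangle . \label{minmax}
\end{equation}

Let $\lambda(k)$ and $\psi_k$ be the lowest eigenvalue and normalized eigenfunction of $h(k)$. The superfluid fraction, defined by the response to a Galilean boost, is $f_s=\min_\theta\int n|\hat k+\nabla\theta|^2$ over periodic $\theta$ \cite{sep2}. By second-order perturbation theory,
\begin{equation}
\lambda(k)=\tfrac12f_s|k|^2+O(|k|^4). \label{fs}
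\end{equation}

To study $L$ we describe a density fluctuation by a displacement field. The calculation is a Bochner-type identity \cite{be}, of the kind used to study displacement convexity \cite{cs}. Put
\[
p=-\nabla\ln\psi,\qquad H=\nabla p,\qquad \cL=\psi^{-1}h\psi=-\tfrac12\Delta+p\cdot\nabla,\qquad\|\zeta\|_n^2=\int n|\zeta|^2 .
\]
Then $\langle\zeta,\cL\zeta\rangle_n=\frac12\|\nabla\zeta\|_n^2$ and $\nabla\cL=(\cL+H)\nabla$. The equation for $\psi$ and its derivatives read
\begin{equation}
2W=|p|^2-\tr H,\qquad \cL p=\nabla U,\qquad \cL H+H^2=\nabla^2U. \label{ric}
\end{equation}
Suppose $W\ge-E$. Integrating $\dv(np)=-n(|p|^2+2W)$ against $|\zeta|^2$ gives the Hardy inequality
\begin{equation}
\|p\zeta\|_n^2\le4\|\nabla\zeta\|_n^2+4E\|\zeta\|_n^2. \label{hardy}
\end{equation}

Now let $f=\psi\cL\theta$ with $\theta$ a smooth Bloch function, and set $u=\nabla\theta$ and $A=\nabla^2\theta$. Then $2\psi f=-\dv(nu)$. Integration by parts and (\ref{ric}) give
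\begin{align*}
2\langle f,hf\rangle=\|(\cL+H)u\|_n^2&=\|\cL u\|_n^2+\int n\tr(\bar AHA)+\int n\,\bar u\cdot\nabla^2U\,u,\\
\|\cL u\|_n^2&=\tfrac14\|\nabla A\|_n^2+\tfrac12\int n\tr(\bar AHA).
\end{align*}
The term with $\nabla^2U$ combines with the nonlocal part of $2\langle f,Lf\rangle$ into
\[
B=\frac g2\int dx\int_{\mathbb R^3}dy\;n(x)n(y)\,\bar w\cdot\nabla^2V(y-x)\,w,\qquad w=u(y)-u(x).
\]
Let $\nu=(y-x)/|y-x|$, and let $w_\nu$ and $w_T$ be the parts of $w$ along and across $\nu$. We integrate by parts once along $\frac12\nu\cdot(\nabla_y-\nabla_x)$. This field leaves $\nu$ fixed and has divergence $2/|y-x|$. The result is the exact formula
\begin{align}
2\langle f,Lf\rangle&=\tfrac14\|\nabla A\|_n^2+\tfrac32\int n\tr(\bar AHA)+B,\label{boch}\\
B&=\frac g2\iint\delta(|y-x|-R_c)\,n(x)n(y)\Big\{\nu\cdot[p(x)-p(y)]\,|w_\nu|^2\nonumber\\
&\qquad\qquad+\re\,\bar w_\nu[A_{\nu\nu}(x)+A_{\nu\nu}(y)]+\frac{2|w_\nu|^2-|w_T|^2}{R_c}\Big\}.\label{bond}
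\end{align}

Besides standard elliptic estimates, we use three published results.
\begin{itemize}
\item Agmon's estimate \cite{agmon}. If $(h-y)f=F$ with Dirichlet or Bloch boundary conditions, and $S$ is a bounded Lipschitz weight (periodic in the Bloch case), then $\int(W-y-\frac12|\nabla S|^2)e^{2S}|f|^2\le\re\int e^{2S}\bar fF$.
\item Theorem 1.5 of Andrews and Clutterbuck \cite{ac}, with comparison potential $-\beta z^2/2$. If $\nabla^2Q\ge-\beta$ on a convex domain of diameter $\ell$, the Dirichlet ground state $\phi$ of $-\Delta+Q$ obeys $-\nabla^2\ln\phi\ge\pi^2/\ell^2-\beta\ell^2/8$.
\item The Brascamp--Lieb inequality \cite{bl}. If $H\ge c>0$ on a convex set and $t$ is the $n$-weighted mean of $\zeta$ there, then $\int n|\zeta-t|^2\le(2c)^{-1}\int n|\nabla\zeta|^2$ on that set.
\end{itemize}

\section{\bf RESULTS AND DISCUSSION}

Define
\[
D=\tfrac32\arccos\tfrac13=1.8464\ldots,\qquad \gamma(k)=\sum_b\,[1-\cos(d\,k\cdot b)] .
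\]
Throughout, $k$ lies in the first Brillouin zone, and $c,C$ are positive constants independent of $\Lambda$ and $k$.

\stm{Theorem.} {\it The FCC crystal has the following properties as $\Lambda\to\infty$.

(i) Its superfluid fraction is
\begin{equation}
f_s=\exp\big[-(2^{1/4}D+o(1))\sqrt\Lambda\,\big],\qquad 2^{1/4}D=2.195\ldots \label{main1}
\end{equation}

(ii) For all large $\Lambda$, both $h(k)$ and $L(k)$ are positive definite at every $k\ne0$. At $k=0$ they are non-negative, and their only zero modes are the global phase and the three translations. In particular all Bogoliubov frequencies are real.

(iii) Uniformly in $k\neq0$,
\begin{equation}
\omega_1(k)^2=(1+o(1))\,\frac{\Lambda f_s}{2\sqrt2}\,\gamma(k), \label{main2}
\end{equation}
and, with $C_\Lambda$ depending on $\Lambda$,
\begin{equation}
c\Lambda^{2/3}|k|\le\omega_2\le\omega_3\le\omega_4\le C_\Lambda|k|,\qquad\omega_5\ge c\Lambda^{2/3}. \label{main3}
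\end{equation}}

Parts (i), (ii) and (iii) are proved in Subsections B, C and D. It suffices to prove each claim along a subsequence of any given sequence $\Lambda\to\infty$, so we pass to subsequences freely.

\subsection{\bf Ground-state properties}

Let $N(x)=\sum_lV(x-l)$ count the sites within range of $x$, and let $N_1$ be this function for $d=1$. Then $U(x)=g\int N(x-y)n(y)\,dy$. The covering radius is $d/\sqrt2<1$, so $N\ge1$. Recall that the lattice divides space into regular tetrahedra and octahedra.

\stm{Lemma 1.} {\it $N_1\ge4$ except at the sites, and $N_1\ge5$ outside the closed tetrahedra.}

\pf A point of a tetrahedron, other than a vertex, is at distance less than $1$ from all four vertices.

For an octahedron, dilate by $\sqrt2$ so that its vertices are $\pm e_i$ and the squared range is $2$. By symmetry take $q\ne e_1$ with $q_1\ge q_2\ge q_3\ge0$ and $q_1+q_2+q_3\le1$. Then $|q|^2\le q_1$, and $e_1,e_2,e_3$ are within range. So is $-e_3$, because $|q|^2+2q_3\le1$, with equality only at the face center, which belongs to a tetrahedron. Finally,
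\[
(|q+e_2|^2-2)+(|q-(1,1,1)|^2-2)=2(|q|^2-q_1-q_3)\le0,
\]
and the two brackets vanish together only at $q=e_1$. Hence $-e_2$ or $(1,1,1)$ is a fifth site within range. $\square$

\medskip
In this subsection and in Subsections C and D, we measure lengths in units of $1/G$ and energies in units of $G^2$, where $G=g^{1/3}$. The wavevector $k$ keeps its original units. The coupling and the range then both equal $G$. The neighbors of the origin are $l_b=(G+a_G)b$, with $a_G=G(d-1)$.

A quantity is called \emph{negligible} if it is $O(e^{-c\sqrt G})$ for some $c>0$. We write $\simeq$, $\lesssim$ and $\gtrsim$ for relations that hold up to negligible terms.

\stm{Lemma 2.} {\it Along a subsequence, $a_G\to a\in(0,\infty)$ and $E=\mu-G$ has a positive limit. Put $K_\epsilon=\{x:b\cdot x\le a/2+\epsilon\ \text{for all }b\}$. After a shift of the origin, $\psi$ converges in $L^2$ to the Dirichlet ground state of the rhombic dodecahedron $K_0$. For fixed small $\epsilon>0$ and large $G$:

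(a) $-E\le W\le CG$, and $W\ge c_\epsilon G$ in the cell outside $K_\epsilon$. Also $\int n(W+E)\to0$.

(b) $|p|\le C\sqrt G$, and each derivative of $W$ and of $p$ is bounded by a power of $G$. Outside $K_\epsilon$, $\psi$ and its derivatives are negligible. Outside $K_{-\epsilon}$ we have $\psi\le\delta(\epsilon)$, where $\delta(\epsilon)\to0$ as $\epsilon\to0$.

(c) The second eigenvalues of $h(k)$, and of $h$ on $K_\epsilon$ with Dirichlet conditions, exceed $c$. Moreover $\lambda(k)\simeq0$ and $\psi_k\simeq\psi$ on the cell.}

\pf The limiting picture is that of Ref.~\cite{abj}. In the original units, take $d=1+\Lambda^{-1/3}$ and a trial function supported in a ball of diameter $d-1$. Its energy is at most $\Lambda/(2\sqrt2)+C\Lambda^{2/3}$. Since $N\ge1$, the minimizer therefore satisfies, in the new units,
\begin{equation}
a_G\le C,\qquad \int|\nabla\psi|^2+G\iint[N(x-y)-1]\,n(x)n(y)\le C. \label{apriori}
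\end{equation}

We have $N(z)\ge2$ once $z$ is farther than some constant from the lattice. For $|z|\le G/2$, choose $b$ with $b\cdot z\ge|z|/\sqrt2$; then $|z-l_b|<G$. At larger distances use Lemma 1 and $d\to1$.

Thus all but $O(1/G)$ of the mass lies within a bounded distance of one point. By cubic symmetry this point can be taken to be a site or an octahedral hole. A shift, which preserves the symmetry, puts it at the origin. So $\psi$ converges in $L^2$, and weakly in $H^1$, to an even function $\phi$ of compact support.

For bounded $x,y$, the condition $|x-y-l_b|<G$ reads $b\cdot(x-y)>a_G+O(1/G)$. By (\ref{apriori}), the support of $\phi$ has width at most $a$ along each $b$. Hence $a>0$ and $\phi\in H^1_0(K_0)$. Comparison with trial functions supported inside $K_0$ shows that $\phi$ is the ground state, and that the second term in (\ref{apriori}) tends to zero. It follows that $E\to\frac12\int|\nabla\phi|^2$.

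For (a), use $W+E=G\int[N(x-y)-1]\,n(y)\,dy$. If $x$ is bounded and $b\cdot x>a/2+\epsilon$, a fixed fraction of the cluster at $l_b$ is within range of $x$. If $x$ is far from the origin, then $N(x-y)\ge2$ on almost the whole cluster.

For (b), the bound on $p$ follows from the Harnack and gradient estimates on balls of radius $G^{-1/2}$. The higher derivatives follow by iteration, and the decay by Agmon's estimate. Since $\Delta\psi\ge-2E\psi$, the value $\psi(x)$ is at most $C$ times its average on a ball of radius $\epsilon$. These averages converge uniformly to those of $\phi$, which gives $\delta(\epsilon)$.

For (c), part (a) shows that functions of bounded energy on the cell converge to elements of $H^1_0(K_0)$. The second eigenvalue thus stays above zero, by the Dirichlet gap of $K_0$. Cutting $\psi$ off outside $K_\epsilon$ gives an eigenfunction of $h(k)$ up to a negligible error. $\square$

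\medskip
The next property is the key to stability. It does not follow directly from convexity of the potential, because each neighbor repels through a sphere that curves the wrong way.

\stm{Lemma 3.} {\it There are $\epsilon_0,c>0$ such that $H\ge c$ on $K_{\epsilon_0}$ for large $G$.}

\pf Fix a small $\sigma>0$ and take $x\in K_\sigma$. Let $\Sigma$ be the sphere of radius $G$ about $x$, with normal $\nu$, and put $I(x)=\int_\Sigma n$. The sphere meets the sets $l+K_\sigma$ only for $l=l_b$, and only outside $l_b+K_{-2\sigma}$. Hence
\begin{equation}
I(x)\lesssim C\delta(2\sigma)^2\qquad\text{on }K_\sigma. \label{Ismall}
\end{equation}
For a unit vector $\xi$, a tangential integration by parts on $\Sigma$ gives
\begin{equation}
\partial_\xi^2U=G\int_\Sigma(\xi\cdot\nu)\,\xi\cdot\nabla n\ \ge\ G\int_\Sigma(\xi\cdot\nu)^2\partial_\nu n-CI. \label{Uxx}
\end{equation}

We bound the last integral by a Schr\"odinger inequality in the spirit of Ref.~\cite{ho}. On the unit sphere let $\zeta(\nu)=[(\xi\cdot\nu)^2+G^{-2}]^{1/2}$, so that $|\nabla_\nu\zeta|\le G\zeta$. Put
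\[
F=r\psi(x+r\nu),\qquad Z(r)^2=\int\zeta^2F^2\,d\nu .
\]
Since $\partial_r^2F=2WF-r^{-2}\Delta_\nu F$, we have for $r\ge G-1$
\[
ZZ''\ge\int\zeta^2F\,\partial_r^2F\,d\nu\ge-2EZ^2-r^{-2}\int|\nabla_\nu\zeta|^2F^2d\nu\ge-C_1^2Z^2 .
\]
The sphere of radius $r_0=G-3\sigma$ misses every $l+K_\sigma$, so $Z(r_0)\simeq0$. Let $s(r)=\sin[C_1(r-r_0)]$ and assume $3\sigma C_1<\pi/2$. Then $Z's-Zs'$ is nondecreasing on $[r_0,G]$, whence $Z'(G)\gtrsim0$. This says that
\[
\int_\Sigma\zeta^2(\partial_\nu n+2n/G)\gtrsim0 .
\]
With $|\nabla n|\le C\sqrt G\,n$, Eq.~(\ref{Uxx}) now gives $\nabla^2U\gtrsim-CI$ on $K_\sigma$.

By (\ref{Ismall}) and the Andrews--Clutterbuck theorem, we may fix $\sigma$ so small that the Dirichlet ground state $\psi_D$ of $h$ on $K_\sigma$ obeys $-\nabla^2\ln\psi_D\ge2c$. By Lemma 2(b,c) and interior estimates, $\psi-\psi_D=O(e^{-c_\sigma\sqrt G})$ in $C^2(K_{\sigma/2})$.

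On the other hand, $|p|\le C\sqrt G$ and the convergence to $\phi$ give $\psi\ge e^{-C\epsilon_0\sqrt G}$ on $K_{\epsilon_0}$ for large $G$. If $\epsilon_0$ is small compared with $c_\sigma$, the Hessians of $\ln\psi$ and $\ln\psi_D$ therefore differ by $o(1)$ on $K_{\epsilon_0}$. $\square$

\medskip
The plane $b\cdot x=0$ is a mirror plane of the crystal. Lemma 3 thus implies
\begin{equation}
p_b\equiv b\cdot p\ge c\,b\cdot x\qquad\text{on }K_{\epsilon_0}\cap\{b\cdot x\ge0\}. \label{pb}
\end{equation}

\subsection{\bf Superfluid fraction}

We return to the original units, in which the clusters shrink to the sites, $d\to1$ and $|p|\le C\sqrt g$. Away from the spheres of radius $1$ about the sites, $W/g\to N_1-1$. Semiclassical theory \cite{agmon,simon} then suggests measuring paths by the action $\int\sqrt{N_1-1}\,ds$. A straight bond has $N_1=6$ and action $\sqrt5$. We show that the minimum is the smaller number $D$.

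Take $d=1$ and choose axes so that two neighboring sites are $P_\pm=(\pm\frac12,0,0)$, with $x_3$ along a cubic axis. The sites in the plane $x_3=j/\sqrt2$ are $(\frac12+i,i')$ for even $j$ and $(i,\frac12+i')$ for odd $j$, with $i,i'$ integers. Put
\[
\varrho^2=x_1^2+(|x_3|+1/\sqrt2)^2,\qquad\Gamma=\{x_2=0,\ x_3\ge0,\ \varrho=\sqrt3/2\}.
\]
The arc $\Gamma$ joins $P_-$ to $P_+$ and subtends the angle $2\varphi_0=\arccos\frac13$. Its length is $D/\sqrt3$.

\stm{Lemma 4.} {\it (a) $N_1\ge5$ in the lens-shaped cylinder $\varrho<\sqrt3/2$.

(b) At an interior point of $\Gamma$, the two sites $(0,\pm\frac12,-1/\sqrt2)$ are at distance exactly $1$. All other sites, except $P_\pm$ and $(0,\pm\frac12,1/\sqrt2)$, are at distance greater than $1$.}

\pf (a) By Lemma 1 we need only consider points of tetrahedra. The lens lies inside the prism $|x_3|<\sqrt2(\frac12-|x_1|)$, which is tiled by octahedra and by tetrahedra having as an edge $P_-P_+$ or one of its translates along $x_2$. Take a point of the lens in such a tetrahedron, say an upper one. The nearest site $(0,\frac12+i',-1/\sqrt2)$ is not a vertex of it, and is at squared distance at most $\varrho^2+\frac14<1$.

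(b) At such a point, $x_1^2+x_3^2+\sqrt2x_3=\frac14$, $x_3>0$ and $|x_1|+\sqrt2x_3<\frac12$. The sites $(\pm1,\pm\frac12,\pm1/\sqrt2)$ are at squared distance at least $2-2|x_1|-2\sqrt2x_3>1$. The sites $(\pm\frac12,\pm1,0)$ are at squared distance at least $1+x_3^2$. The remaining sites, other than the six named, are more than $1$ away in a single coordinate. $\square$

\medskip
Fix a small $\eta>0$. Let $B_l$ be the ball of radius $\eta$ about $l$, let $X$ be the complement of these balls, and put $\varrho_\eta=\sqrt3/2-\eta$. The count $N_1$ uses strict inequalities. So by compactness, Lemmas 1, 2 and 4 give
\begin{equation}
W\ge(3-o(1))g\ \text{ on }X,\qquad W\ge(4-o(1))g\ \text{ on }X\cap\{\varrho\le\varrho_\eta\}. \label{Wlow}
\end{equation}

Let $s(x)$ be the distance from $P_-$ in the $(x_1,x_3)$ plane, with weight $2$ for $\varrho<\varrho_\eta$ and weight $\sqrt3$ elsewhere. We claim that
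\begin{equation}
s(P_+)\ge2\sqrt3\,\varrho_\eta\varphi_0=D-O(\eta). \label{slow}
\end{equation}
Indeed, fold a path into $x_3\ge0$ and let $\varphi$ be the polar angle about $(0,-1/\sqrt2)$. It runs from $-\varphi_0$ to $\varphi_0$. Outside the lens, a step costs at least $\sqrt3\varrho_\eta|d\varphi|$. An excursion into the lens costs at least twice its chord. This is again at least $\sqrt3\varrho_\eta|\Delta\varphi|$, because $\sin\varphi_0/\varphi_0>\sqrt3/2$.

We now reduce the crystal to an electrical network, as in the potential theory of metastability \cite{bdh}. Let $v_l$ be the bounded solution of $\dv(n\nabla v_l)=0$ in $X$ that equals $1$ on $B_l$ and $0$ on the other balls. Since $h(\psi v_l)=0$ and $W\geq cg$ in $X$, it is unique, and $\sum_lv_l=1$. For $l\ne0$ define the conductances
\[
J_l=-\frac12\int_{\mathbb R^3}n\nabla v_0\cdot\nabla v_l=\frac12\int_{\partial B_l}n\,\partial_\nu v_0\ \ge0,
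\]
with $\nu$ pointing out of $B_l$. Let $J$ be their common value for the twelve neighbors.

For an upper bound we apply Agmon's estimate to $\psi v_0$, cut off near $B_0$, with $P_-$ as the origin. By (\ref{Wlow}) we may use either of the weights
\[
(1-\eta)\sqrt{2g}\,(s-C\eta)_+\qquad\text{or}\qquad(1-\eta)\sqrt{6g}\,(|x|-C\eta)_+,
\]
truncated at an arbitrarily large height. Boundary elliptic estimates and (\ref{slow}) then give
\begin{equation}
\sup_{\partial B_l}n|\nabla v_0|\le e^{-\sqrt{2g}\,D_l\,(1-O(\eta))}, \label{flux}
\end{equation}
where $D_l=D$ for the neighbors and $D_l=\sqrt3|l|\ge\sqrt6$ for all other sites.

For a lower bound, push $\Gamma$ slightly outward and approximate it by a polygon that joins the two balls and has length $D/\sqrt3+O(\eta)$. By Lemma 4(b), $W\le(3+o(1))g$ in a neighborhood of this polygon.

Consider a side of length $\ell$ from $x$ to $y$, and a thin cylinder of radius $r$ and length $\ell+r$ around it, with axial coordinate $z$. In the cylinder, $\psi$ is a supersolution of $-\frac12\Delta+(3+o(1))g$. Compare it with the solution
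\[
\mathsf J_0(j_0|x_\perp|/r)\,\sinh[\kappa(\ell+r-z)],\qquad\kappa^2=(6+o(1))g+j_0^2/r^2,
\]
where $\mathsf J_0$ is the Bessel function and $j_0$ its first zero. Using $|p|\le C\sqrt g$ on the base, we get $\psi(y)\ge\psi(x)\exp[-(\sqrt6\,\ell+Cr+o(1))\sqrt g]$. Here $r$ is arbitrarily small.

We proceed in this way from each end to the midpoint. The result is $n\ge e^{-\sqrt{2g}(D+O(\eta))}$ on a tube of radius $\eta$ joining the balls. Since $v_0$ drops from $1$ to $0$ along the tube,
\[
\sum_{l\ne0}J_l=\frac12\int_{\mathbb R^3}n|\nabla v_0|^2\ge e^{-\sqrt{2g}(D+O(\eta))} .
\]
As $\sqrt6>D$, this bound and (\ref{flux}) yield
\begin{equation}
J=e^{-\sqrt{2g}(D+O(\eta))},\qquad\sum_{|l|>d}|l|^2J_l=o(J). \label{J}
\end{equation}

It remains to relate $J$ to $\lambda(k)$, with a relative error that is uniform as $k\to0$. Let $\cD(v)=\frac12\int n|\nabla v|^2$ and $v^k=\sum_le^{ik\cdot l}v_l$. Since $\gamma(k)\ge c|k|^2$,
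\[
\cD(v^k)=\sum_{l\ne0}J_l(1-\cos k\cdot l)=(1+o(1))J\gamma(k).
\]
Using $\psi v^k$ as a trial function gives $\lambda(k)\le(1+o(1))J\gamma(k)$.

Conversely, let $v=\psi_k/\psi$, so that $\lambda=\cD(v)$, and let $\alpha$ be the mean of $v$ on $B_0$. There $n\ge e^{-C\eta\sqrt g}$. By the Poincar\'e and trace inequalities, the $L^2$ norms of $v-\alpha$ on $B_0$ and on $\partial B_0$ are at most $e^{C\eta\sqrt g}\lambda^{1/2}$. In particular $|\alpha|\to1$.

Now expand $\cD(v)$ about $\alpha v^k$. The cross term is an integral over $\partial B_0$ of $v-\alpha$ against the conjugate of
\[
n\,\partial_\nu v^k=\sum_{l\ne0}(e^{ik\cdot l}-1)\,n\,\partial_\nu v_l .
\]
By (\ref{flux}) and (\ref{J}) it is at most $e^{C\eta\sqrt g}J|k|\lambda^{1/2}=o(J|k|^2)$ for small $\eta$. Therefore
\begin{equation}
\lambda(k)=(1+o(1))J\gamma(k)=(1+o(1))\tfrac14f_s\,\gamma(k) \label{band}
\end{equation}
uniformly in $k$. The second equality follows from (\ref{fs}) and $\gamma(k)=2d^2|k|^2+O(|k|^4)$.

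Since $f_s$ does not depend on $\eta$, we may let $\eta\to0$ in (\ref{J}). With $\sqrt{2g}=(2^{1/4}+o(1))\sqrt\Lambda$, this proves part (i).

\subsection{\bf Stability of the crystal}

We use the rescaled units again. Fix $\vartheta\in(0,1)$, and subtract from $L$ most of the stiffness against changes of the cluster mass:
\[
Y(k)=L(k)-(2-\vartheta)G\,|\psi_k\rangle\langle\psi_k| .
\]

\stm{Proposition.} {\it For large $G$, the eigenvalues $y_1\le y_2\le\dots$ of $Y(k)$ satisfy $y_1\ge c|k|^2$ and $y_4\ge c$.}

\medskip
Part (ii) follows at once. Indeed $L\ge Y$ and $L(0)\partial_j\psi=0$, while $\langle\psi v,h\psi v\rangle=\cD(v)$ vanishes only for constant $v$.

The proof of the Proposition has six steps. It uses a small number $\tau$, and then a small $\epsilon\le\epsilon_0/2$ chosen in terms of $\tau$. Until $\tau$ is fixed in Step 3, the constants $c,C$ are independent of both.

\medskip\noindent{\it Step 1: localization.}
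Let $f$ be a normalized combination of those among the first four eigenfunctions of $Y(k)$ whose eigenvalues are at most $1$. Each eigenfunction solves $(h-y)f=F$, where $F$ is a sum of polynomially bounded multiples of $\psi$ and $\psi_k$. By Agmon's estimate, $f$ and its derivatives are negligible outside $K_\epsilon$.

Write $f=\alpha\psi_k+f_1$ with $f_1\perp\psi_k$. By Lemma 2(c) we can solve $h(\psi\theta)=f_1$ with $\|\psi\theta\|\le C$. The same estimates show that each $\psi\nabla^j\theta$ is polynomially bounded, and negligible outside $K_\epsilon$. So we may apply (\ref{boch}) to $f_1=\psi\cL\theta$ and restrict all integrals to the sets $l+K_\epsilon$.

Let $t$ be the $n$-weighted mean of $u$ on $K_\epsilon$, and put $\cN=\|A\|_n^2+\|\nabla A\|_n^2$. Lemma 3, the Brascamp--Lieb inequality and (\ref{hardy}) give
\begin{equation}
\int n\tr(\bar AHA)\gtrsim c\|A\|_n^2,\qquad\|u-t\|_n^2+\|p(u-t)\|_n^2+\|pA\|_n^2\lesssim C\cN. \label{basic}
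\end{equation}

\medskip\noindent{\it Step 2: the contacts.}
The integral (\ref{bond}) splits into twelve terms, with measures
\[
dm_b=G\,\delta(|y-x|-G)\,n(x)n(y)\,dx\,dy,\qquad x\in K_\epsilon,\quad y\in l_b+K_\epsilon .
\]
The $x$-marginal of $m_b$ is $n\varpi_b\,dx$, where $\varpi_b(x)$ is $G$ times the integral of $n$ over $\Sigma\cap(l_b+K_\epsilon)$. In particular $\varpi_b\le GI\le CG$.

On the support of $m_b$ we have $\nu=b+O(1/G)$ and $b\cdot x\ge a/2-2\epsilon$. By (\ref{pb}) and $|p|\le C\sqrt G$, it follows that $\nu\cdot p(x)=(1+o(1))p_b(x)\ge c$. The same holds at $y$, with $b$ and $\nu$ reversed. At both ends of the contact we use
\[
(1-\tau)P|w_\nu|^2+\re\,\bar w_\nu A_{\nu\nu}\ge-\frac{|A_{\nu\nu}|^2}{4(1-\tau)P},\qquad P=|\nu\cdot p| .
\]
Replacing $A_{\nu\nu}$ by $A_{bb}$ costs a factor $1+\tau$ and an error $o(1)\cN$. Thus
\begin{align}
B\gtrsim{}&\sum_b\int\Big(c\tau|w_\nu|^2-\frac{|w|^2}G\Big)dm_b-\Big(\frac14+C\tau\Big)\sum_bT_b-o(1)\cN,\label{Blow}\\
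T_b={}&\int_{K_\epsilon}n\,\frac{\varpi_b}{p_b}\,|A_{bb}|^2 .\nonumber
\end{align}

\medskip\noindent{\it Step 3: the negative term is dominated by the kinetic energy.}
Work in the region $\Omega_b=K_{2\epsilon}\cap\{b\cdot x>a/4\}$. There $\varpi_{b'}=0$ whenever $b\cdot b'<0$. This is clear for $b'=-b$. If $b\cdot b'=-\frac12$, then $b+b'$ is a bond vector, so $b'\cdot x\le a/4+2\epsilon$.

Since $\partial_bU=G\int_\Sigma n\,b\cdot\nu$, Eq.~(\ref{Ismall}) gives, for small $\epsilon$,
\begin{equation}
\varpi_b\lesssim\partial_bU+CI\le\partial_bU+\tau\qquad\text{on }\Omega_b. \label{force}
\end{equation}
By (\ref{ric}), $\partial_bU=\cL p_b$, and $p_b\ge c$ on $\Omega_b$. For $\zeta$ supported in $\Omega_b$ we therefore have the usual ground-state (Picone) inequality
\begin{equation}
\int n\,\frac{\partial_bU}{p_b}\,|\zeta|^2=\frac12\int n\,\nabla p_b\cdot\nabla\frac{|\zeta|^2}{p_b}\le\frac12\|\nabla\zeta\|_n^2. \label{picone}
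\end{equation}

We apply it to $\zeta=\chi_b\,\beta\,A_{bb}$, with two cutoffs. The first, $0\le\chi_b\le1$, is supported in $\Omega_b$, equals $1$ on $K_\epsilon\cap\{b\cdot x\ge a/3\}$, and satisfies $|\nabla\chi_b|\le C$ on $K_\epsilon$. The second is
\[
\beta=\min\{1,(\tau\ln(1/\psi)-1)_+\} .
\]
For small $\epsilon$ we have $\psi\le\delta(2\epsilon)\le e^{-2/\tau}$ on the part of $K_\epsilon$ where $\varpi_b\ne0$. So $\chi_b\beta=1$ there.

Clearly $|\nabla\beta|\le\tau|p|$. Where $\beta\ne0$, log-concavity gives $|p||x|\ge\ln[\psi(0)/\psi(x)]\ge1/\tau-C$. Hence $|\nabla(\chi_b\beta)|\le C\tau|p|$ on $K_\epsilon$. Combining (\ref{basic}), (\ref{force}) and (\ref{picone}),
\[
T_b\lesssim\frac12\int_{b\cdot x>0}n|\nabla A_{bb}|^2+C\tau\cN .
\]

In the sum over $b$, the half-spaces of $b$ and $-b$ combine, leaving a sum over the six axes $(e_i\pm e_j)/\sqrt2$. For any symmetric matrix $Q$,
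\[
\sum_{\rm axes}|Q_{bb}|^2=|Q|^2+\tfrac12|\tr Q|^2-\tfrac12\sum_i|Q_{ii}|^2\le|Q|^2+\tfrac13|\tr Q|^2 .
\]
The tensor $\nabla A=\nabla^3\theta$ is fully symmetric, so
\[
|\theta_{111}+\theta_{122}+\theta_{133}|^2\le\tfrac53\big(|\theta_{111}|^2+3|\theta_{122}|^2+3|\theta_{133}|^2\big).
\]
Adding the two analogous inequalities gives $|\nabla\tr A|^2\le\frac53|\nabla A|^2$. Therefore $\sum_{\rm axes}|\nabla A_{bb}|^2\le\frac{14}9|\nabla A|^2$, and
\[
\frac14\sum_bT_b\lesssim\frac7{36}\|\nabla A\|_n^2+C\tau\cN .
\]
The coefficient $\frac7{36}$ is smaller than the coefficient $\frac14$ in (\ref{boch}). We can now fix $\tau$, and then $\epsilon$, so that
\begin{equation}
\langle f_1,Lf_1\rangle\gtrsim c\,\cN+\sum_b\int\Big(c|w_\nu|^2-\frac{|w|^2}G\Big)dm_b. \label{mid}
\end{equation}

\medskip\noindent{\it Step 4: rigid displacements of the clusters.}
On $K_{2\epsilon}$ we have $|\nabla p_b|\le\tr H\le|p|^2+2E$. Let $\zeta$ be $1$ or a component of $u-t$. By (\ref{force}) and (\ref{hardy}),
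\[
\int_{K_\epsilon}n\varpi_b|\zeta|^2\lesssim\frac12\int n\,\nabla p_b\cdot\nabla|\chi_b\zeta|^2+C\|\zeta\|_n^2\lesssim C\sum_{j=0}^2\|\nabla^j\zeta\|_n^2 .
\]
Thus $\int_{K_\epsilon}n\varpi_b|u-t|^2\lesssim C\cN$, and the total mass of $m_b$ is bounded above.

This mass is the same for all $b$. It is also bounded below, because $|\nabla U|\lesssim\sum_b\varpi_b$ on $K_\epsilon$ and
\[
\int n\,x\cdot\nabla U=\int n\,x\cdot\cL p\simeq\int|\nabla\psi|^2\ge c .
\]

Let $z_b=e^{id\,k\cdot b}$ be the Bloch factor of the bond $b$. Then $w=(z_b-1)t+w'$, where $\int|w'|^2dm_b\lesssim C\cN$. We also have the discrete Korn inequality
\begin{equation}
\sum_b|z_b-1|^2\,|b\cdot t|^2\ge c|k|^2|t|^2. \label{korn}
\end{equation}
To see this, note that the bonds outside any given plane generate the lattice, since each bond in the plane is a difference of two of them. So for $k\ne0$ the bonds with $z_b\ne1$ span space, and so do those with $k\cdot b\ne0$. Compactness, applied also to the direction of $k$ as $k\to0$, gives (\ref{korn}).

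In (\ref{mid}) we keep only a small fixed fraction of the term $c|w_\nu|^2$, so that the contribution of $w'$ is absorbed by $c\,\cN$. The terms of order $1/G$ are then absorbed as well, and
\begin{equation}
\langle f_1,Lf_1\rangle\gtrsim c\,(\cN+|k|^2|t|^2). \label{f1}
\end{equation}
Moreover $f_1=\psi(p\cdot u-\frac12\tr A)=-t\cdot\nabla\psi+f_2$, with $\|f_2\|^2\lesssim C\cN$ by (\ref{basic}).

\medskip\noindent{\it Step 5: transfer of mass.}
Let $U_b\le G$ be the potential produced by the density in $l_b+K_\epsilon$. By Lemma 2(a), $\int nU_b=o(1)$, so that $\|\psi U_b\|^2=o(G)$. On the cell,
\begin{equation}
L\psi_k\simeq2G\psi+2\psi\sum_bz_bU_b,\qquad\langle\psi_k,L\psi_k\rangle=2G+o(1). \label{mass}
\end{equation}
The vectors $\int\psi\nabla\psi\,U_b\simeq-\frac12\int_{K_\epsilon}n\nabla U_b$ are bounded, because $|\nabla U_b|\le\varpi_b$. They sum to zero by inversion symmetry. Since $f_1\perp\psi_k$,
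\[
|\langle f_1,L\psi_k\rangle|\lesssim o(\sqrt G)\,\|f_2\|+C|k||t| .
\]
This cross term is absorbed by (\ref{f1}) and by the diagonal term $\vartheta G|\alpha|^2$ of $Y$. We conclude that
\[
\langle f,Yf\rangle\gtrsim c\,(|\alpha|^2+\|f_2\|^2+|k|^2|t|^2),\qquad\text{while}\qquad1\le C(|\alpha|^2+\|f_2\|^2+|t|^2).
\]
Taking for $f$ the first eigenfunction gives $y_1\gtrsim c|k|^2$. If $y_4\le1$, we can choose $f$ with $t=0$, because $t$ is linear in $f$. This gives $y_4\ge c$.

\medskip\noindent{\it Step 6: long wavelengths.}
For any fixed $m$, the Proposition is now proved for $|k|\ge G^{-m}$. It remains to remove the negligible error at smaller $k$.

After the Bloch factor is removed, $Y(k)$ is an analytic family of operators on periodic functions. At $k=0$ it annihilates the three functions $\partial_j\psi$, and its other eigenvalues exceed $c$. By analytic perturbation theory \cite{kato}, for complex $|k|\le G^{-C}$ the three low eigenvalues are those of an analytic $3\times3$ matrix $S(k)$. This matrix is Hermitian for real $k$, with $\|S\|\le1$ and $S(0)=0$.

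The linear term of $S$ vanishes, because $\nabla_kY(0)$ is odd under inversion and the $\partial_j\psi$ all have the same parity. By Cauchy's estimate,
\[
S(k)=S_2(k)+O(G^{3C}|k|^3),
\]
with $S_2$ homogeneous of degree two. Take $m>3C$. At $|k|=G^{-m}$ the bound already proved gives $S_2(k)\ge\frac c2|k|^2$. By homogeneity this holds for all real $k$, and so $S(k)\ge\frac c4|k|^2$ for $|k|\le G^{-m}$. $\square$

\subsection{\bf Bogoliubov excitation spectrum}

Write an arbitrary Bloch function as $f=\alpha\psi_k+f_1$, with $f_1\perp\psi_k$. The Proposition and Lemma 2(c) give
\[
\langle f,Lf\rangle\ge(2-\vartheta)G|\alpha|^2+c|k|^2\|f_1\|^2,\qquad\langle f,h^{-1}f\rangle\le\frac{|\alpha|^2}{\lambda(k)}+C\|f_1\|^2 .
\]
By (\ref{band}), $G\lambda(k)=o(|k|^2)$ uniformly in $k$. So (\ref{minmax}) yields $\omega_1^2\ge(2-\vartheta)G\lambda(k)$. The trial function $\psi_k$ and (\ref{mass}) yield $\omega_1^2\le(2G+o(1))\lambda(k)$.

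As $\vartheta$ is arbitrary, $\omega_1^2=(1+o(1))\,2g\lambda(k)$ in the original units. Together with (\ref{band}), this is (\ref{main2}).

Imposing $\alpha=0$ gives $\omega_2^2\ge c|k|^2$. If $f$ is also orthogonal to the first three eigenfunctions of $Y(k)$, we obtain $\omega_5^2\ge c$. The unit of frequency is $G^2\geq c\Lambda^{2/3}$, so these are the lower bounds in (\ref{main3}).

For the upper bound, fix $\Lambda$ and return to the original units. The form $L(k)$ on the three functions $e^{ik\cdot x}\partial_j\psi$ is smooth in $k$, non-negative, and zero at $k=0$. It is therefore $O(|k|^2)$. The overlaps of these functions with $\psi_k$ are $O(|k|)$, so the form remains $O(|k|^2)$ after $\psi_k$ is projected out. On the span of the three projections and $\psi_k$, the quotient (\ref{minmax}) is thus $O(|k|^2)$. This proves $\omega_4\le C_\Lambda|k|$ and completes the Theorem.

Equation (\ref{main2}) has the form known for a condensate in a deep optical lattice \cite{kramer}, and it supports the picture of a supersolid as a Josephson array \cite{biagioni}. Here the lattice is produced by the atoms and is free to vibrate. Step 5 shows that its vibrations do not affect the soft mode at leading order.

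The velocity of the soft mode is $(1+o(1))(\Lambda f_s/\sqrt2)^{1/2}$, which vanishes with half the exponent of (\ref{main1}). The limiting shape of the band has no free parameter. Since $\gamma=16$ along the line $X$--$W$ and $\gamma=12$ at the point $L$, the band becomes flat along $X$--$W$, and $\omega_1(L)/\omega_1(X)\to\sqrt3/2$.

\section{\bf CONCLUSIONS}

At strong coupling, the clusters of the FCC crystal are log-concave and fill rhombic dodecahedra of size $\Lambda^{-1/3}$. We have proved that this crystal is linearly stable, and that its spectrum has exactly the four gapless branches seen numerically in Ref.~\cite{art}. The soft branch is given by (\ref{main2}) throughout the zone.

The superfluid fraction obeys the exact exponential law (\ref{main1}). The approximate power law reported in Ref.~\cite{art} can therefore describe only an intermediate range of $\Lambda$.

These results concern mean-field theory and are asymptotic. We have not estimated how large $\Lambda$ must be, and (\ref{main1}) should not be used quantitatively near the freezing point. The stability proved here is local: it does not decide whether FCC or HCP has the lower energy.

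\end{document}
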